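\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,dsfont}

\newtheorem{TheoremA}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Warning}{Warning}[section]
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\bbB}{\mathbb B}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathds{1}}
\newcommand{\dv}{\operatorname{div}}

\title[Conductivity of the Miller--Abrahams resistor network]{Miller--Abrahams random resistor network: a short proof of the scaling limit of the conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

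\begin{document}

\begin{abstract}
A theorem of Faggionato states that the rescaled conductivity of a random resistor network on a stationary ergodic point process converges a.s., along each principal direction of the effective diffusion matrix $D$, to the corresponding eigenvalue times the point density. The known proofs rely on 2-scale convergence. We give a short direct proof. The upper bound follows from the Dirichlet principle. The lower bound follows by testing the electrical potential against a single stationary current, and rests on one summation by parts formula, applied twice. We assume only that the network is connected and satisfies the moment bounds used to define $D$. When the eigenvalue is positive, the same formula yields strong $L^2$ convergence of the potential.

\smallskip
\noindent{\em Keywords}: Marked simple point process, Miller--Abrahams random resistor network, Mott random walk, homogenization, Dirichlet principle.

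\smallskip
\noindent{\em AMS 2010 Subject Classification}: 60G55, 74Q05, 82D30.
\end{abstract}

\maketitle

\section{Introduction}

At low temperature, the electrons of a doped semiconductor move by hopping between impurities. Miller and Abrahams (MA) modelled this kind of transport by a network of resistors \cite{MA,AHL}. Its nodes are the random positions $x_i$ of the impurities, each carrying an energy mark $E_i$, and any two nodes are joined by a filament of conductivity
\begin{equation}\label{mott}
c_{x_i,x_j}=\exp\Big\{-\frac2\gamma|x_i-x_j|-\frac\beta2\big(|E_i|+|E_j|+|E_i-E_j|\big)\Big\}\,,
\end{equation}
where $\gamma$ is the localization length and $\beta$ the inverse temperature. The same numbers are the jump rates of Mott random walk. The diffusion matrix $D$ of this walk is given by a variational formula, from which bounds of the form predicted by Mott law were derived in \cite{FSS,FM}.

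The two models were linked by Faggionato \cite[Thm.~1]{F1}. Let $\sigma_\ell$ be the conductivity between two opposite faces of a box of side $\ell$, orthogonal to a principal direction $e_1$ of $D$, and let $m$ be the point density. She proved that $\ell^{2-d}\sigma_\ell\to mD_{1,1}$ a.s., for a class of conductivities containing \eqref{mott}. In \cite{F2} she weakened the hypotheses and treated further geometries and directions, and in \cite{F4} she applied the result to Mott law. Earlier results on degenerate media related to percolation are due to Zhikov \cite{Z} and to Zhikov and Piatnitski \cite[Section~7]{ZP}.

The proofs in \cite{F1,F2} are based on stochastic 2-scale convergence. One extracts limit points of the potential and of its gradient, determines their structure and their boundary values, and identifies them through a possibly degenerate elliptic equation with mixed boundary conditions. The case $D_{1,1}=0$ is treated separately.

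Our purpose is to prove the theorem (cf.\ Theorem \ref{teo1}) without any of these steps. Apart from the ergodic theorem, we use one orthogonal projection and the Hahn--Banach theorem. We also recover the convergence of the potential of \cite[Thm.~2]{F1}, in a stronger form (cf.\ Theorem \ref{teo2}).

\smallskip
The idea is the following. Let $V$ be the potential, $\psi$ the affine profile with the same values on the electrodes, and $j$ the stationary divergence-free field which attains the infimum defining $D_{1,1}$. For the lower bound it suffices to show that $j$ is asymptotically orthogonal to the gradient of $V-\psi$. Since $V-\psi$ vanishes on the electrodes, the only obstacle is the current leaking through the lateral faces of the box. We cut $j$ off near these faces and sum by parts. What remains is an average of $V-\psi$ against the transverse components of the current. These have mean zero, because $e_1$ is an eigenvector of $D$. A function of mean zero is close in $L^1$ to a divergence, so a second summation by parts shows that the remainder vanishes. Approximation in $L^1$ is enough since $|V-\psi|\le1$.

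Several ingredients are borrowed. The test function for the upper bound is the usual one; it appears in \cite[Section~6]{F1} for $D_{1,1}=0$, and in \cite[Section~5.3]{Bi} on the lattice. Testing against a solenoidal field is the principle behind the div--curl method of Murat and Tartar \cite{MT} and the duality bounds of \cite{JKO}. Lemmas \ref{dense} and \ref{decouple} below are versions of the argument showing that 2-scale limits do not depend on the environment (see \cite{ZP} and \cite[Section~10]{F1}), and the computation in Lemma \ref{parts} has a counterpart in the same section of \cite{F1}. The simplification comes from using these tools at finite volume, with the single field $j$ and a cut-off which is constant in the direction $e_1$, so that no limit of $V$ has to be constructed. In addition, one weight $\theta$ controls all the errors due to long filaments and to the boundary.

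\medskip
\noindent{\bf Outline of the paper}. Section \ref{model} contains the model and the statements. Sections \ref{palm} and \ref{forms} concern the Palm distribution and the field $j$. In Section \ref{averages} we study averages on large boxes, and in Section \ref{sbp} we derive the summation by parts formula. Theorems \ref{teo1} and \ref{teo2} are proved in Sections \ref{proof1} and \ref{proof2}. Two classical identities are checked in Appendix \ref{app}.

\section{Model and main results}\label{model}

Let $\Om$ be the space of marked configurations $\om=\{(x_i,E_i)\}\subset\bbR^d\times\bbR$, $d\ge1$, where the $x_i$ are distinct and form a locally finite set $\hat\om$. It carries the usual Borel structure \cite{DV} and the translations $\tau_x\om:=\{(x_i-x,E_i)\}$. We fix a probability measure $\cP$ on $\Om$, with expectation $\bbE$, and a Borel function $(x,y,\om)\mapsto c_{x,y}(\om)\in[0,\infty)$ with $c_{x,x}=0$.

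Put $Q:=[0,1)^d$ and $m:=\bbE[\,\#(\hat\om\cap Q)]$. When $0<m<\infty$, the Palm distribution $\cP_0$ is the probability measure on $\Om_0:=\{\om:0\in\hat\om\}$ whose expectation $\bbE_0$ is given by
\begin{equation}\label{defpalm}
m\,\bbE_0[g]=\bbE\Big[\sum_{x\in\hat\om\cap Q}g(\tau_x\om)\Big]\,,\qquad g\ge0\,.
\end{equation}

\noindent{\bf Assumptions.} Throughout the paper:
\begin{itemize}
\item[(H1)] $\cP$ is stationary and ergodic under translations, and $0<m<\infty$;
\item[(H2)] $c_{x,y}(\om)=c_{y,x}(\om)=c_{x-a,y-a}(\tau_a\om)$ for $x,y\in\hat\om$ and $a\in\bbR^d$;
\item[(H3)] $\bbE_0\big[\sum_{z\in\hat\om}c_{0,z}(\om)(1+|z|^2)\big]<\infty$;
\item[(H4)] for $\cP$--a.a.\ $\om$, the graph on $\hat\om$ with edges $\{x,y\}$ such that $c_{x,y}(\om)>0$ is connected.
\end{itemize}

\begin{Definition}
The effective diffusion matrix is the symmetric matrix $D$ such that, for $a\in\bbR^d$,
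\begin{equation}\label{defD}
a\cdot Da=\inf_{f\in L^\infty(\cP_0)}\frac12\,\bbE_0\Big[\sum_{z\in\hat\om}c_{0,z}(\om)\big(a\cdot z-\nabla f(\om,z)\big)^2\Big]\,,
\end{equation}
where $\nabla f(\om,z):=f(\tau_z\om)-f(\om)$.
\end{Definition}

\begin{Warning}\label{eigen}
In \cite{F1} the coordinates are chosen so that $D$ is diagonal. We only require $e_1$ to be an eigenvector, i.e.\ $D_{1,i}=0$ for $i\ge2$.
\end{Warning}

Let $\La:=(-\frac12,\frac12)^d$ and $S:=\bbR\times(-\frac12,\frac12)^{d-1}$. For real $\ell>0$ set $\La_\ell:=\ell\La$ and $S_\ell:=\ell S$. The electrodes are $S_\ell^\pm:=\{x\in S_\ell:\pm x_1\ge\ell/2\}$. The resistor network has node set $\hat\om\cap S_\ell$, edge set
\[
\bbB_\ell:=\big\{\{x,y\}\,:\,x\in\hat\om\cap\La_\ell,\ y\in\hat\om\cap S_\ell,\ x\ne y\big\}
\]
and conductivities $c_{x,y}=c_{x,y}(\om)$. We write $K_\ell$ for the set of functions on $\hat\om\cap S_\ell$ equal to $0$ on $S_\ell^-$ and to $1$ on $S_\ell^+$. By (H3), for $\cP$--a.a.\ $\om$ we have $\sum_{y\in\hat\om}c_{x,y}<\infty$ for all $x\in\hat\om$, and we consider only such $\om$.

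\begin{Definition}
An electrical potential is a function $V_\ell\in K_\ell$ with values in $[0,1]$ such that
\begin{equation}\label{kirch}
\sum_{y\in\hat\om\cap S_\ell}c_{x,y}\big(V_\ell(y)-V_\ell(x)\big)=0\qquad\forall x\in\hat\om\cap\La_\ell\,.
\end{equation}
The effective conductivity is
\[
\sigma_\ell(\om):=\sum_{x\in\hat\om\cap S_\ell^-}\ \sum_{y\in\hat\om\cap\La_\ell}c_{x,y}\big(V_\ell(y)-V_\ell(x)\big)\,.
\]
\end{Definition}

A potential exists, and it attains the minimum in the Dirichlet principle (cf.\ Appendix \ref{app}):
\begin{equation}\label{dirichlet}
\sigma_\ell(\om)=\min_{v\in K_\ell}\sum_{\{x,y\}\in\bbB_\ell}c_{x,y}\big(v(y)-v(x)\big)^2\,.
\end{equation}
The potential is unique when all conductivities are positive and the electrodes contain a node. In general any choice of $V_\ell$ is allowed below.

\begin{TheoremA}\label{teo1}
There is a translation invariant Borel set $\Om_{\rm typ}$ with $\cP(\Om_{\rm typ})=1$ such that, for all $\om\in\Om_{\rm typ}$,
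\[
\lim_{\ell\to\infty}\ell^{2-d}\sigma_\ell(\om)=mD_{1,1}\,.
\]
\end{TheoremA}

Define $\psi:\bbR^d\to[0,1]$ by $\psi(p):=\min\{1,\max\{0,p_1+\frac12\}\}$.

\begin{TheoremA}\label{teo2}
Let $D_{1,1}>0$ and let $\cG$ be a countable family of Borel functions in $L^2(\cP_0)$. Then $\Om_{\rm typ}$ can be chosen so that, for all $\om\in\Om_{\rm typ}$,
\begin{equation}\label{strong}
\lim_{\ell\to\infty}\ell^{-d}\sum_{x\in\hat\om\cap\La_\ell}\big(V_\ell(x)-\psi(x/\ell)\big)^2=0
\end{equation}
and, for all $g\in\cG$ and $\varphi\in C_c(\La)$,
\begin{equation}\label{weak}
\lim_{\ell\to\infty}\ell^{-d}\sum_{x\in\hat\om\cap\La_\ell}V_\ell(x)\varphi(x/\ell)g(\tau_x\om)=m\,\bbE_0[g]\int_\La\psi\varphi\,dp\,.
\end{equation}
\end{TheoremA}

The limit \eqref{weak} is the weak 2-scale convergence of \cite[Thm.~2]{F1}. For $g=1$ it is the weak convergence stated there.

\subsection{Comments on the assumptions}
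Conditions (H1)--(H3) are Assumptions (A1), (A2), (A4), (A5) of \cite{F1}. Condition (H4) is weaker than the positivity assumption (A7), and (A3), (A6) are not needed. Hence Theorems \ref{teo1} and \ref{teo2} contain the two theorems of \cite{F1}. Under (H4) in place of (A7), and without (A6), the limit in Theorem \ref{teo1} was obtained in \cite[Cor.~2.7]{F2}. The non-principal directions studied in \cite{F2} are not considered here.

\section{Preliminary facts on $\cP$ and $\cP_0$}\label{palm}

\begin{Warning}
From now on ``a.s.'', with no measure specified, means ``for all $\om$ in a translation invariant Borel set of full $\cP$--measure''. The proofs use countably many such sets, and $\Om_{\rm typ}$ is their intersection.
\end{Warning}

We need three standard facts. First, by \eqref{defpalm} and stationarity, a Borel set $A\subset\Om_0$ satisfies
\begin{equation}\label{allpoints}
\cP_0(A)=1\quad\Longleftrightarrow\quad\text{a.s. }\tau_x\om\in A\text{ for all }x\in\hat\om\,.
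\end{equation}
Second, the mass transport identity holds for Borel $h\ge0$ (cf.\ Appendix \ref{app}):
\begin{equation}\label{mtp}
\bbE_0\Big[\sum_{z\in\hat\om}h(\om,z)\Big]=\bbE_0\Big[\sum_{z\in\hat\om}h(\tau_z\om,-z)\Big]\,.
\end{equation}

The third fact is the ergodic theorem. For a function $G$ on $\hat\om\cap\La_\ell$ put
\[
\mu_\ell[G]:=\ell^{-d}\sum_{x\in\hat\om\cap\La_\ell}G(x)\,.
\]
In such averages a function $g$ on $\Om_0$ is read as $x\mapsto g(\tau_x\om)$. For each $g\in L^1(\cP_0)$ we have (see \cite{NZ} or \cite[Prop.~12.2.VI]{DV})
\begin{equation}\label{ergodic}
\lim_{\ell\to\infty}\mu_\ell[g]=m\,\bbE_0[g]\qquad\text{a.s.}
\end{equation}
For $g\ge0$ the sum is monotone in the box. This allows one to pass from integer to real $\ell$, and shows that the event in \eqref{ergodic} is translation invariant; for general $g$ one uses $g^\pm$. Subtracting \eqref{ergodic} at scale $s\ell$ we get, a.s.\ for all $s\in(0,1)$,
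\begin{equation}\label{shell}
\lim_{\ell\to\infty}\mu_\ell\big[g\,\one(x\notin\La_{s\ell})\big]=m(1-s^d)\,\bbE_0[g]\,.
\end{equation}

\section{Square integrable forms and the field $j$}\label{forms}

A \emph{form} is a real Borel function on $\{(\om,z):\om\in\Om_0,\ z\in\hat\om\}$. We define a measure $\nu$ on this set, and the contraction $\hat h$ of a form $h$, by
\[
\hat h(\om):=\sum_{z\in\hat\om}c_{0,z}(\om)h(\om,z)\,,\qquad\nu(h):=\bbE_0[\hat h]\,.
\]
If $h\in L^1(\nu)$ the series converges absolutely $\cP_0$--a.s., and $\hat h\in L^1(\cP_0)$. By (H3), $\nu$ is finite and $|z|\in L^2(\nu)$. By (H2) and \eqref{mtp}, $\nu$ is invariant under the involution $(\om,z)\mapsto(\tau_z\om,-z)$.

Let $\cH\subset L^2(\nu)$ be the closed subspace of antisymmetric forms, i.e.\ those with $b(\tau_z\om,-z)=-b(\om,z)$. We always take representatives for which this holds everywhere. We equip $\cH$ with the scalar product $\la b,b'\ra:=\frac12\nu(bb')$ and its norm $\|\cdot\|$. The space $\cH$ contains the coordinates $z_i$ and the gradients $\nabla f$ of bounded Borel functions. For $b\in\cH$ we set $\dv b:=\hat b$. The invariance of $\nu$ gives
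\begin{equation}\label{adjoint}
\bbE_0[f\dv b]=-\la\nabla f,b\ra\qquad\forall f\in L^\infty(\cP_0)\,.
\end{equation}

Let $\Pi$ be the orthogonal projection of $\cH$ onto the orthogonal complement of the gradients. Then \eqref{defD} reads $a\cdot Da=\|\Pi(a\cdot z)\|^2$. By polarization and \eqref{adjoint}, the form $j:=\Pi z_1$ satisfies
\begin{equation}\label{j}
\|j\|^2=D_{1,1}\,,\qquad\la j,z_i\ra=D_{1,i}\,,\qquad\dv j=0\quad\cP_0\text{--a.s.}
\end{equation}

The next lemma is the only place where (H4) is used.

\begin{Lemma}\label{dense}
Every $g\in L^1(\cP_0)$ with $\bbE_0[g]=0$ is a limit in $L^1(\cP_0)$ of functions $\dv b_n$ with $b_n\in\cH$.
\end{Lemma}

\begin{proof}
By the Hahn--Banach theorem, it suffices to show that a bounded Borel function $f$ with $\bbE_0[f\dv b]=0$ for all $b\in\cH$ is $\cP_0$--a.s.\ constant. Taking $b=\nabla f$ in \eqref{adjoint} gives $\|\nabla f\|=0$. By \eqref{allpoints}, a.s.\ $f(\tau_x\om)=f(\tau_y\om)$ for all $x,y\in\hat\om$ with $c_{x,y}>0$. By (H4), $x\mapsto f(\tau_x\om)$ is then constant on $\hat\om$ for $\cP$--a.a.\ $\om$. The constant equals $\bbE_0[f]$, by \eqref{ergodic} applied to $f$ and to $1$. Now \eqref{defpalm} gives $f=\bbE_0[f]$ $\cP_0$--a.s.
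\end{proof}

\section{Averages on large boxes and the amorphous gradient}\label{averages}

Given $\om$, we read a form $h$ as the function $(x,y)\mapsto h(\tau_x\om,y-x)$ on $\hat\om\times\hat\om$. Thus $z$ stands for $y-x$, and elements of $\cH$ become antisymmetric in $(x,y)$. A function $\varphi$ on $\bbR^d$, such as $\psi$, is read at the macroscopic scale, i.e.\ as $x\mapsto\varphi(x/\ell)$. For a function $v$ of the nodes we put
\[
\nabla_\ell v(x,y):=\ell\big(v(y)-v(x)\big)\,,\qquad\bar v(x,y):=\tfrac12\big(v(x)+v(y)\big)\,.
\]
For a function $F$ of pairs we put
\[
\nu_\ell[F]:=\ell^{-d}\sum_{x\in\hat\om\cap\La_\ell}\ \sum_{y\in\hat\om}c_{x,y}F(x,y)\,,
\]
where factors depending on one point only are evaluated at $x$. For $h\in L^1(\nu)$, \eqref{ergodic} gives $\nu_\ell[h]=\mu_\ell[\hat h]\to m\nu(h)$ a.s., with absolutely convergent series. For antisymmetric $F,G$ we set
\[
\la F,G\ra_\ell:=\ell^{-d}\sum_{\{x,y\}\in\bbB_\ell}c_{x,y}F(x,y)G(x,y)\,,\qquad\|F\|_\ell^2:=\la F,F\ra_\ell\,.
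\]
Every edge has an endpoint in $\La_\ell$, so $\|F\|_\ell^2\le\nu_\ell[\one(y\in S_\ell)F^2]$. If $u$ vanishes outside $\La_\ell$, collecting the coefficient of each $u(x)$ gives
\begin{equation}\label{green}
\la F,\nabla_\ell u\ra_\ell=-\ell\,\nu_\ell\big[u\,\one(y\in S_\ell)F\big]\,,
\end{equation}
provided that the right side converges absolutely. In this notation \eqref{dirichlet} becomes
\begin{equation}\label{energy}
\ell^{2-d}\sigma_\ell=\|\nabla_\ell V_\ell\|_\ell^2=\min_{v\in K_\ell}\|\nabla_\ell v\|_\ell^2\,.
\end{equation}

For $x\in\La_\ell$ we introduce the weight
\[
\theta=\theta_\ell(x,y):=\min\Big\{1,\frac{|y-x|}{\operatorname{dist}(x,\partial\La_\ell)}\Big\}\,.
\]
Note that $\theta=1$ if $y\notin\La_\ell$, and that $\theta\ge\min\{1,|z|/\ell\}$ always.

\begin{Lemma}\label{boundary}
{\rm(i)} If $h\in L^1(\nu)$, then $\nu_\ell[\theta|h|]\to0$ a.s.

{\rm(ii)} If $b,b'\in\cH$, then $\la b,b'\ra_\ell\to m\la b,b'\ra$ a.s.
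\end{Lemma}

\begin{proof}
For $s\in(0,1)$ and an integer $R\ge1$ we have
\[
\theta\le\one(x\notin\La_{s\ell})+\one(|z|>R)+\frac{2R}{(1-s)\ell}\,.
\]
By \eqref{ergodic} and \eqref{shell}, a.s.
\[
\limsup_{\ell\to\infty}\nu_\ell[\theta|h|]\le m(1-s^d)\nu(|h|)+m\,\nu\big(|h|\one(|z|>R)\big)\,.
\]
Letting $s\uparrow1$ and $R\to\infty$ proves (i). Pairs contained in $\La_\ell$ give the same contribution to $\la b,b'\ra_\ell$ and to $\frac12\nu_\ell[bb']$, and $\theta=1$ on the other pairs. Hence the two quantities differ by at most $\frac12\nu_\ell[\theta|bb'|]$, and (ii) follows from (i).
\end{proof}

\section{Summation by parts}\label{sbp}

\begin{Definition}
Given $\om$, a family $u=(u_\ell)$ of functions $u_\ell:\hat\om\cap S_\ell\to[-1,1]$ is admissible if $u_\ell$ vanishes outside $\La_\ell$ and $\limsup_{\ell\to\infty}\|\nabla_\ell u_\ell\|_\ell<\infty$.
\end{Definition}

We drop the index $\ell$ from $u_\ell$. Functions $\varphi\in C_c^\infty(S)$ are extended by zero to $\bbR^d$. They vanish near the lateral faces of $\La$, but they need not vanish near the two faces $p_1=\pm\frac12$. Below, $C$ denotes constants independent of $\ell,x,y$, and $o(1)$ refers to $\ell\to\infty$.

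\begin{Lemma}\label{parts}
Let $b\in\cH$. A.s., for all $\varphi\in C_c^\infty(S)$ and all admissible $u$,
\begin{equation}\label{key}
\la\bar\varphi\,b,\nabla_\ell u\ra_\ell=-\ell\,\mu_\ell[u\varphi\dv b]-\frac12\sum_{i=1}^d\mu_\ell\big[u\,\partial_i\varphi\,\widehat{bz_i}\big]+o(1)\,.
\end{equation}
\end{Lemma}

\begin{proof}
For $x\in\La_\ell$ define $r=r(x,y)$ by
\[
\ell\,\one(y\in S_\ell)\,\bar\varphi(x,y)=\ell\varphi(x/\ell)+\frac12\sum_{i=1}^d(\partial_i\varphi)(x/\ell)\,z_i+r\,.
\]
We claim that $|r|\le C\theta|z|$. If $y\in S_\ell$, Taylor's formula gives $|r|\le C\min\{|z|,|z|^2/\ell\}$. If $y\notin S_\ell$, then $\theta=1$ and $\varphi(y/\ell)=0$. Hence $\ell|\varphi(x/\ell)|\le C|z|$, and so $|r|\le C|z|$. This proves the claim.

Now apply \eqref{green} with $F=\bar\varphi\,b$. We obtain \eqref{key} with the error $-\nu_\ell[u\,b\,r]$. This is at most $C\nu_\ell[\theta|b||z|]$ in absolute value, and tends to zero by Lemma \ref{boundary}(i).
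\end{proof}

Our first use of \eqref{key} shows that an admissible family does not feel the oscillations of a stationary function.

\begin{Lemma}\label{decouple}
Let $g\in L^1(\cP_0)$. A.s., for all $\varphi\in C_c^\infty(S)$ and all admissible $u$,
\[
\mu_\ell[u\varphi g]=\bbE_0[g]\,\mu_\ell[u\varphi]+o(1)\,.
\]
\end{Lemma}

\begin{proof}
We may assume that $\bbE_0[g]=0$. Take $b_n$ as in Lemma \ref{dense} and write \eqref{key} for $b=b_n$. The left side is at most $C\|b_n\|_\ell\|\nabla_\ell u\|_\ell$ in absolute value, and the sum over $i$ is at most $C\nu_\ell[|b_n||z|]$. Both remain bounded as $\ell\to\infty$. Dividing by $\ell$ we find $\mu_\ell[u\varphi\dv b_n]\to0$. Since $|u|\le1$, \eqref{ergodic} then gives
\[
\limsup_{\ell\to\infty}\big|\mu_\ell[u\varphi g]\big|\le m\,\|\varphi\|_\infty\,\bbE_0\big[|g-\dv b_n|\big]\,.
\]
Let $n\to\infty$.
\end{proof}

Our second use of \eqref{key} is with $b=j$.

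\begin{Proposition}\label{flux}
A.s., for all $\varphi\in C_c^\infty(S)$ and all admissible $u$,
\[
\la\bar\varphi\,j,\nabla_\ell u\ra_\ell=-D_{1,1}\,\mu_\ell[u\,\partial_1\varphi]+o(1)\,.
\]
\end{Proposition}

\begin{proof}
By \eqref{j} and \eqref{allpoints}, the term containing $\dv j$ in \eqref{key} is zero. The function $\frac12\widehat{jz_i}$ has mean $\la j,z_i\ra=D_{1,i}$, and by Lemma \ref{decouple} it can be replaced by this mean. Finally, $D_{1,i}=0$ for $i\ge2$ by Warning \ref{eigen}.
\end{proof}

\section{Proof of Theorem \ref{teo1}}\label{proof1}

\subsection{Upper bound}
Given a bounded Borel function $f$ on $\Om_0$, define $v\in K_\ell$ by
\[
v(x):=\psi(x/\ell)-\ell^{-1}f(\tau_x\om)\one(x\in\La_\ell)\,.
\]
The difference $\nabla_\ell v-(z_1-\nabla f)$ vanishes when $x,y\in\La_\ell$, and is bounded by $C(1+|z|)$ otherwise. By Lemma \ref{boundary}(i), a.s.
\begin{equation}\label{test}
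\|\nabla_\ell v-(z_1-\nabla f)\|_\ell^2\le C\nu_\ell\big[\theta(1+|z|)^2\big]\to0\,.
\end{equation}
Hence $\|\nabla_\ell v\|_\ell^2\to m\|z_1-\nabla f\|^2$ by Lemma \ref{boundary}(ii). We use \eqref{energy} and let $f$ run through a minimizing sequence for \eqref{defD} with $a=e_1$. This gives, a.s.,
\begin{equation}\label{upper}
\limsup_{\ell\to\infty}\ell^{2-d}\sigma_\ell\le mD_{1,1}\,.
\end{equation}
We also record the case $f=0$ of \eqref{test}:
\begin{equation}\label{psi}
\|\nabla_\ell\psi-z_1\|_\ell\to0\,.
\end{equation}

\subsection{Lower bound}
By \eqref{energy}, \eqref{upper} and \eqref{psi}, the family $u:=V_\ell-\psi$ is a.s.\ admissible. We claim that
\begin{equation}\label{orth}
\la j,\nabla_\ell u\ra_\ell\to0\,.
\end{equation}
Given $s\in(0,1)$, choose $\chi\in C_c^\infty(S)$ such that
\begin{equation}\label{chi}
0\le\chi\le1\,,\qquad\chi=1\text{ on }s\La\,,\qquad\partial_1\chi=0\text{ on }\La\,.
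\end{equation}
For instance, multiply a cut-off in $(p_2,\dots,p_d)$ by a cut-off in $p_1$ equal to $1$ on $[-\frac12,\frac12]$. Proposition \ref{flux} gives $\la\bar\chi\,j,\nabla_\ell u\ra_\ell\to0$. Since $\chi$ is Lipschitz, for $x\in\La_\ell$ we have
\[
0\le1-\bar\chi\le\one(x\notin\La_{s\ell})+C\theta\,.
\]
By \eqref{shell} and Lemma \ref{boundary}(i),
\[
\limsup_{\ell\to\infty}\|(1-\bar\chi)j\|_\ell^2\le\limsup_{\ell\to\infty}\nu_\ell\big[(1-\bar\chi)j^2\big]\le m(1-s^d)\,\nu(j^2)\,.
\]
As $\|\nabla_\ell u\|_\ell$ stays bounded, \eqref{orth} follows from the Schwarz inequality by letting $s\uparrow1$.

By \eqref{orth}, \eqref{psi}, Lemma \ref{boundary}(ii) and \eqref{j}, both $\la j,\nabla_\ell V_\ell\ra_\ell$ and $\|j\|_\ell^2$ converge to $mD_{1,1}$. Expanding the square and using \eqref{energy}, we get
\begin{equation}\label{square}
0\le\|\nabla_\ell V_\ell-j\|_\ell^2=\ell^{2-d}\sigma_\ell-mD_{1,1}+o(1)\,.
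\end{equation}
Together with \eqref{upper}, this proves Theorem \ref{teo1}.\qed

\section{Proof of Theorem \ref{teo2}}\label{proof2}

Let again $u=V_\ell-\psi$. By Theorem \ref{teo1}, \eqref{square} and \eqref{psi}, a.s.
\begin{equation}\label{corrector}
\|\nabla_\ell u-(j-z_1)\|_\ell\to0\,.
\end{equation}
Since $\nabla_\ell(u^2)=2\bar u\,\nabla_\ell u$, the family $u^2$ is admissible too. Take $\chi$ as in \eqref{chi} and put $\varphi(p):=p_1\chi(p)$, so that $\partial_1\varphi=\chi$ on $\La$. The form $h:=j(j-z_1)\in L^1(\nu)$ is symmetric in $(x,y)$. By Proposition \ref{flux} applied to $u^2$, and by \eqref{corrector},
\begin{align*}
-D_{1,1}\,\mu_\ell[u^2\chi]&=2\big\la\bar\varphi\,j,\bar u\,(j-z_1)\big\ra_\ell+o(1)\\
&=\nu_\ell\big[u\,\one(y\in S_\ell)\,\bar\varphi\,h\big]+o(1)=\mu_\ell[u\varphi\hat h]+o(1)\,.
\end{align*}
In the second step we collected the coefficient of each $u(x)$. In the third we used the bound $|\one(y\in S_\ell)\bar\varphi-\varphi(x/\ell)|\le C\theta$ and Lemma \ref{boundary}(i).

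By \eqref{j}, $\bbE_0[\hat h]=2\la j,j-z_1\ra=0$, so the last average tends to zero by Lemma \ref{decouple}. As $D_{1,1}>0$, we obtain $\mu_\ell[u^2\chi]\to0$. Then \eqref{shell} gives $\limsup_\ell\mu_\ell[u^2]\le m(1-s^d)$, and \eqref{strong} follows by letting $s\uparrow1$.

It remains to deduce \eqref{weak}. For $g\in\cG$ and $\varphi\in C_c(\La)$ we have
\[
\big|\mu_\ell[u\varphi g]\big|\le\|\varphi\|_\infty\,\mu_\ell[u^2]^{1/2}\mu_\ell[g^2]^{1/2}\to0\,,
\]
so $V_\ell$ can be replaced by $\psi$ in \eqref{weak}. What is left is the ergodic theorem with continuous weights (see \cite[Thm.~1.1]{ZP} and \cite[Prop.~3.1]{F3}), applied to $\phi=\psi\varphi$. It states that for $g\in L^1(\cP_0)$, a.s., $\mu_\ell[\phi g]\to m\,\bbE_0[g]\int_\La\phi\,dp$ for all $\phi\in C_c(\La)$.\qed

\appendix

\section{Proof of Equations \eqref{dirichlet} and \eqref{mtp}}\label{app}

The energy $v\mapsto\|\nabla_\ell v\|_\ell^2$ is a nonnegative quadratic function on the finite dimensional affine space $K_\ell$. It does not increase when $v$ is truncated to $[0,1]$. By compactness it has a minimizer with values in $[0,1]$. A function $V\in K_\ell$ is a minimizer if and only if $\la\nabla_\ell V,\nabla_\ell u\ra_\ell=0$ for all $u$ vanishing outside $\La_\ell$. By the purely algebraic identity \eqref{green}, this is equivalent to \eqref{kirch}. Let $w(x):=\one(x_1>-\ell/2)$. Choosing $u=V_\ell-w$ gives
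\[
\|\nabla_\ell V_\ell\|_\ell^2=\la\nabla_\ell V_\ell,\nabla_\ell w\ra_\ell=\ell^{2-d}\sigma_\ell\,,
\]
which proves \eqref{dirichlet}.

For $k,k'\in\bbZ^d$ put
\[
T(k,k'):=\bbE\Big[\sum_{x\in\hat\om\cap(k+Q)}\ \sum_{y\in\hat\om\cap(k'+Q)}h(\tau_x\om,y-x)\Big]\,.
\]
Stationarity gives $T(0,k)=T(-k,0)$, hence $\sum_kT(0,k)=\sum_kT(k,0)$. By \eqref{defpalm}, these two sums are $m$ times the two sides of \eqref{mtp}.

\end{document}
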